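\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\setcitestyle{square}

\begin{document}

\title{Finite Gr\"uneisen Parameter at the Critical Point of a Cell Model of Supercooled Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine the critical behavior of the Gr\"uneisen parameter
$\Gamma=\alpha_p/c_p$ in the \emph{compressible cell\/} model
[Phys. Rev. Lett. \textbf{120}, 120603 (2018)] in every dimension $d\ge2$,
with no mean-field approximation and no scaling hypothesis. We prove that
$\Gamma$ is bounded near the liquid-liquid critical point if and only if the
free-volume ratio $\lambda$ differs from one. It then tends to
$\delta v/(k_BT_cv_c\ln\lambda)$ along every path. The divergence inferred
from mean-field theory [arXiv:1808.00536] is thus absent in the water-like
case $\lambda<1$. There $\Gamma$ behaves as an order parameter: its modulus
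of continuity at the critical point and its jump across the coexistence line
are those of the volume, up to constants. For $\lambda=1$, $\Gamma$ takes
every real value in every neighborhood of the critical point. The proofs rest
on a correlation inequality for the Ising model in a field. They establish
both the saturation and the unbounded growth predicted by scaling theory
[Phys. Rev. Lett. \textbf{104}, 245701 (2010)].
\end{abstract}

\maketitle

\noindent
Liquid water expands when it is cooled below $4\,^\circ$C, and its anomalies
grow rapidly on supercooling \cite{Gallo}. Simulations suggested in 1992 that
they originate in a critical point between a high-density and a low-density
liquid \cite{Poole}, and x-ray scattering on droplets has supported this view
\cite{Kim}. Crystallization makes the critical region hard to reach, so it is
important to know which observables signal such a point, and how.

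Gomes, Stanley and de Souza \cite{Gomes} proposed the Gr\"uneisen parameter
$\Gamma$ for this purpose. From the mean-field solution of the compressible
cell model \cite{CS} they reported an enhancement of $\Gamma$, described as a
divergence, with the steepest temperature dependence at $T_c$. Beyond mean
field, the available results are phenomenological. The postulates of
Griffiths and Wheeler \cite{GW} imply that $\alpha_p$ and $c_p$ diverge alike
unless the coexistence line is an isobar or an isotherm. Bartosch, de Souza
and Lang \cite{Barto} used a scaling form to predict that $\Gamma$ diverges
when this line is an isobar, and otherwise saturates very close to the
critical point. The magnetic version of the divergence has recently been
studied in a frustrated magnet \cite{Liu}. To our knowledge, neither
prediction has been proved for a three-dimensional short-range model. Here we
prove the saturation and the unboundedness for the cell model itself, and we
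find the exact order of the singularity that survives the saturation. The
main results are Eqs.~(\ref{limit}), (\ref{modulus}), (\ref{jump}) and
(\ref{unbounded}).

The model has one particle in each of $N$ cells on the lattice
$\mathbb Z^d$, with coordination number $c=2d$. A cell is compact ($n_i=0$)
or expanded ($n_i=1$), and \cite{CS}
\begin{equation}
E=\frac{cN\varepsilon_0}{2}-\delta\varepsilon\sum_{\langle ij\rangle}n_in_j,
\qquad V=Nv_0+\delta v\sum_in_i,
\end{equation}
with $\delta\varepsilon,\delta v,v_0>0$. Each expanded cell carries a weight
$\lambda>0$, the ratio of the two free volumes. We allow a constant
background heat capacity $c_0k_B\ge0$; Ref.~\cite{Gomes} has $c_0=0$.

With $\sigma_i=2n_i-1$, the isothermal-isobaric weight becomes the Ising
weight $\exp(K\sum\sigma_i\sigma_j+h\sum\sigma_i)$, where
\begin{equation}
K=\frac{\delta\varepsilon}{4k_BT},\quad
h=\frac{\ln\lambda}{2}+Kb,\quad
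b=c-\frac{2p\,\delta v}{\delta\varepsilon}.
\label{map}
\end{equation}
Let $\psi(K,h)$ be the logarithm of the Ising partition function per site as
$N\to\infty$, and let subscripts denote derivatives. Up to terms linear in
$T$ and $p$, the Gibbs energy per particle is $-k_BT(\psi+c_0\ln T)$. The
volume per particle is $v=v_c+m\,\delta v/2$, with $m=\psi_h$. The two
liquids coexist for $h=0$ and $K>K_c$, where $K_c$ is the Ising critical
coupling. The critical point is
\begin{equation}
\begin{gathered}
v_c=v_0+\frac{\delta v}{2},\qquad T_c=\frac{\delta\varepsilon}{4k_BK_c},\\
p_c=\frac{c\,\delta\varepsilon/2+k_BT_c\ln\lambda}{\delta v},
\end{gathered}
\end{equation}
and there $b=b_c=-\ln\lambda/(2K_c)$.

Along an isobar $b$ is constant, so $d/dT=-(K/T)(\partial_K+b\,\partial_h)$.
Writing $\chi=\psi_{hh}$, $Y=\psi_{Kh}$ and $W=\psi_{KK}+c_0/K^2$, we obtain
\begin{equation}
\begin{aligned}
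\alpha_p&=-\frac{K\delta v}{2Tv}\,(Y+b\chi),\\
c_p&=k_BK^2\,(W+2bY+b^2\chi).
\end{aligned}
\label{response}
\end{equation}
Hence, exactly,
\begin{equation}
\Gamma=-\frac{2\,\delta v}{v\,\delta\varepsilon}\,\frac{b+a}{(b+a)^2+r},
\quad a=\frac Y\chi,\quad r=\frac W\chi-a^2,
\label{Gamma}
\end{equation}
and $r\ge0$ because $\psi$ is convex. Mean-field theory with $c_0=0$ has
$a=2dm$ and $r=0$, which gives $\Gamma=\delta v/[k_BTvf(v)]$ with
$f=\ln[\lambda(1-m)/(1+m)]$. (Equation~(10) of Ref.~\cite{Gomes} prints $f$
in the numerator.) Our task is to control $a$ and $r$ without this
approximation.

We first list the Ising results that we use. Since $m$ and $Y$ are odd in
$h$, while $\chi$ and $W$ are even, we take $h>0$ unless stated otherwise.
Put $S(x)=\langle\sigma_0\sigma_x\rangle$ and $G(x)=S(x)-m^2$. Let $S_0$ be
the zero-field correlation at the same $K$ with free boundary conditions, and
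$G_c$ its value at $K_c$. Let $m_*(K)=m(K,0^+)$, and let $M(h)=m(K_c,h)$ be
the critical isotherm. The notation $X\lesssim X'$ means $X\le CX'$ near the
critical point, with $C$ depending only on the model parameters, and $\asymp$
means that both inequalities hold.

(i) For $h\ne0$, and for $K<K_c$, $\psi$ is analytic. Its derivatives, and
those of $S$, are convergent sums of truncated correlations \cite{LP,Ott}; in
particular $\chi=\sum_xG(x)$. This sum stays finite as $h\downarrow0$ when
$K>K_c$ \cite{DGR}.

(ii) Correlations increase with the couplings, the fields and the volume
(Griffiths), and increasing functions of the spins are positively correlated
(FKG) \cite{FV}. The truncated two-point function is nonnegative and
decreases with $h$ (GHS) \cite{GHS}. Thus $m$ is concave in $h$, and
$\chi\le m/h$.

(iii) The transition is continuous, so $M(h)\to0$ as $h\downarrow0$
\cite{Yang,ADS}. For some $\kappa>0$, $h\le1$ and $K>K_c$ near $K_c$
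\cite{ABF},
\begin{equation}
M(h)\ge\kappa h^{1/3},\qquad m_*(K)\gtrsim(K-K_c)^{1/2}.
\label{ABF}
\end{equation}

(iv) For $d=2$, $G_c(x)\asymp(1+|x|)^{-1/4}$ \cite{MW}. For $d\ge3$, the
infrared bound \cite{FSS} gives $\sum_{|x|\le R}G(x)\lesssim R^2$ uniformly
in $h>0$. Monotonicity of $G$ in the distance \cite{MMS} then gives
\begin{equation}
G(x)\lesssim(1+|x|)^{2-d},\quad S_0(x)\le m_*^2+C(1+|x|)^{2-d},
\label{IR}
\end{equation}
where the second bound follows from $S_0\le S$ as $h\downarrow0$.

We now derive the inequality on which the analysis rests, using the
random-current method and the cluster conditioning of
Refs.~\cite{Aiz,AF,ABF}. Take a finite box $\Lambda$ with free boundary
conditions, and represent the field by bonds of strength $h$ to a ghost spin.
A current $\mathbf n$ assigns an integer $\mathbf n_\ell\ge0$ to each bond
$\ell$. Its weight is
$w(\mathbf n)=\prod_\ell J_\ell^{\mathbf n_\ell}/\mathbf n_\ell!$, with
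$J_\ell=K$ or $h$. Its sources $\partial\mathbf n$ are the vertices with odd
total current, and $Z=\sum_{\partial\mathbf n=\emptyset}w(\mathbf n)$. The
switching lemma \cite{Aiz} gives
\begin{equation}
\langle\sigma_x\sigma_y;\sigma_z\sigma_u\rangle=\frac1{Z^2}
\sum_{\substack{\partial\mathbf n_1=\{x,y,z,u\}\\ \partial\mathbf n_2=\emptyset}}
w(\mathbf n_1)w(\mathbf n_2)\,\mathbf 1[x\not\leftrightarrow y].
\label{switch}
\end{equation}
Here the semicolon denotes a covariance, repeated sources cancel in pairs,
and connections use the bonds with $\mathbf n_1+\mathbf n_2>0$.

For a set of sites $\mathcal C$, let $\nu_{xz}(\mathcal C)$ be the sum of
$w(\mathbf n_1)w(\mathbf n_2)/Z^2$ over pairs with
$\partial\mathbf n_1=\{x,z\}$ and $\partial\mathbf n_2=\emptyset$ in which
the cluster of $x$ equals $\mathcal C$ and avoids the ghost. Taking $y$ and
$u$ to be the ghost in Eq.~(\ref{switch}) shows that
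$\sum_{\mathcal C}\nu_{xz}(\mathcal C)=\langle\sigma_x;\sigma_z\rangle$.

Every cluster contains an even number of sources. In Eq.~(\ref{switch}) the
clusters of $x$ and $y$ are distinct, so each contains exactly one of $z,u$,
and at least one of them avoids the ghost. Once that cluster $\mathcal C$ is
fixed, no current crosses its boundary and the sum factorizes. The two
remaining sources then produce a correlation of the model on
$\Lambda\setminus\mathcal C$, which we set to zero if either lies in
$\mathcal C$. Therefore
\begin{equation}
\langle\sigma_x\sigma_y;\sigma_z\sigma_u\rangle\le
\sum_{x',z'}\sum_{\mathcal C}\nu_{x'z'}(\mathcal C)\,
\langle\sigma_{x''}\sigma_{z''}\rangle_{\Lambda\setminus\mathcal C},
\label{four}
\end{equation}
where $(x',x'')$ runs over the two orderings of $x,y$, and $(z',z'')$ over
those of $z,u$. If $u$ is the ghost, exactly one of the two clusters avoids
it, and we have the identity
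\begin{equation}
\langle\sigma_x\sigma_y;\sigma_z\rangle=
\sum_{x'}\sum_{\mathcal C}\nu_{x'z}(\mathcal C)\,
\langle\sigma_{x''}\rangle_{\Lambda\setminus\mathcal C}.
\label{three}
\end{equation}
The GHS and Griffiths inequalities give
$\langle\sigma_{x''}\sigma_{z''}\rangle_{\Lambda\setminus\mathcal C}\le
m\langle\sigma_{x''}\rangle_{\Lambda\setminus\mathcal C}+S_0(x''-z'')$.
We insert this in Eq.~(\ref{four}), use Eq.~(\ref{three}), and let
$\Lambda\uparrow\mathbb Z^d$:
\begin{multline}
\langle\sigma_x\sigma_y;\sigma_z\sigma_u\rangle\le
m\,\langle\sigma_x\sigma_y;\sigma_z+\sigma_u\rangle\\
+\sum_{x',z'}G(x'-z')\,S_0(x''-z'').
\label{key}
\end{multline}
Lebowitz's inequalities \cite{Leb} give a related bound containing only
two-point functions. Keeping the three-point function in Eq.~(\ref{key}) will
be essential for $\lambda=1$.

Summing Eq.~(\ref{three}) over $z$ gives $0\le\partial_hS(x)\le2m\chi$. Since
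$\psi_K=d\,S(e_1)$, with $e_1$ a unit vector, we recover the known bound
\cite{ABF}
\begin{equation}
0\le a\le2dm.
\label{abound}
\end{equation}
Summing Eq.~(\ref{key}) over the bonds $\{z,u\}$ gives
$\partial_KS(x)\le2dm\,\partial_hS(x)+4dB$, and hence
\begin{equation}
\psi_{KK}\le2dmY+4d^2B,\quad B=\sup_x\sum_zG(z)S_0(z+x).
\label{Wbound}
\end{equation}
Define $D=\chi^{-1}\sup_x\sum_zG(z)S(z+x)$. Then $D\ge m^2$ and
$B\le D\chi$, so
\begin{equation}
0\le\partial_KS(x)\le8dD\chi,\qquad W/\chi\lesssim D+1/\chi.
\label{dS}
\end{equation}

With these tools we turn to the critical region. Let $U_s$ be the set of
states with $|K-K_c|\le s$ and $|h|\le s$, excluding the half-line $h=0$,
$K\ge K_c$. By Eq.~(\ref{map}), $s$ is equivalent to the distance from
$(T_c,p_c)$. Put $s'=(2d+1)s$ and $\mu=M(s')$. Concavity gives
$\mu\asymp M(s)$, and Eq.~(\ref{ABF}) gives $s\lesssim\mu^3$.

Changing the coupling by at most $s$, while raising the field by at least
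$2ds$, multiplies the Boltzmann weight by an increasing function of the
spins. By FKG, the expectation of any increasing function in $U_s$ therefore
lies between its values at $(K_c,-s')$ and $(K_c,s')$. We apply this to
$\sigma_0$ and to $\sigma_0\sigma_x+\sigma_0+\sigma_x$. At $(K_c,\pm s')$ we
have $G_c\le S\le G_c+\mu^2$ by (ii). Thus, throughout $U_s$,
\begin{equation}
|m|\le\mu,\qquad |G-G_c|\le\epsilon,\qquad |S-G_c|\le\epsilon,
\label{sandwich}
\end{equation}
with $\epsilon=5\mu$. The same comparison at the field
$h_1=2ds+(2\mu/\kappa)^3$ gives $m(K,h_1)\ge M(h_1-2ds)\ge2\mu$. Since
$s<h_1\lesssim\mu^3$, concavity yields
\begin{equation}
\chi(K,h)\ge\frac{m(K,h_1)-m(K,h)}{h_1-h}\gtrsim\mu^{-2}.
\label{chi}
\end{equation}

To bound $D$, let $\mathcal A=\{x:G_c(x)>2\epsilon\}$. On $\mathcal A$ we
have $G_c/2\le G\le3G_c/2$, so $\chi\ge\frac12\sum_{\mathcal A}G_c$.
Replacing $S$ by $G_c$ in $\sum_zG(z)S(z+x)$ costs at most $\epsilon\chi$.
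The terms with $z+x\notin\mathcal A$ then contribute at most $2\epsilon\chi$.
Those with $z+x\in\mathcal A$ and $z\notin\mathcal A$ contribute at most
$3\epsilon\sum_{\mathcal A}G_c\le6\epsilon\chi$. The Cauchy-Schwarz
inequality bounds the rest, and
\begin{equation}
D\le9\epsilon+\frac{3}{2\chi}\sum_{\mathcal A}G_c^2.
\label{Dbound}
\end{equation}
For $d=2$, (iv) gives $\sum_{\mathcal A}G_c^2\asymp\epsilon^{-6}$ and
$\chi\gtrsim\epsilon^{-7}$, so $D\lesssim\epsilon$. For $d=3$ the sum is
$O(1/\epsilon)$, and for $d\ge4$ it is $O(\ln(1/\epsilon))$; in these cases
we use Eq.~(\ref{chi}). In every dimension the outcome is
\begin{equation}
D\lesssim\mu,\qquad |a|+W/\chi+1/\chi\lesssim M(s)\quad\text{in }U_s.
\label{weak}
\end{equation}
Energy fluctuations are thus negligible compared with volume fluctuations
along every path to the critical point, as Griffiths and Wheeler postulated.

Suppose now that $\lambda\ne1$, so that $b_c\ne0$. Since $b-b_c=O(s)$,
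Eq.~(\ref{Gamma}) becomes
\begin{equation}
\frac{\Gamma}{\Gamma_c}=1-\frac{v-v_c}{v_c}-\frac{a}{b_c}+O(D+\mu^2),
\label{expand}
\end{equation}
where $\Gamma_c=-2\delta v/(v_c\,\delta\varepsilon\,b_c)$. Therefore
\begin{equation}
\Gamma_c=\frac{\delta v}{k_BT_cv_c\ln\lambda},\qquad
\sup_{U_s}|\Gamma-\Gamma_c|\lesssim M(s)\to0.
\label{limit}
\end{equation}
This is our first main result: $\Gamma$ is finite and continuous at the
critical point. The slope $dT/dp$ of an adiabat is $Tv\Gamma$, so it tends to
the slope $\delta v/(k_B\ln\lambda)$ of the coexistence line.

As an example, Ref.~\cite{Gomes} takes $c=6$, $\lambda=0.2$,
$\delta\varepsilon=1000$\,J\,mol$^{-1}$ and
$v_0=4\delta v=2\times10^{-5}$\,m$^3$\,mol$^{-1}$. The published estimate
$K_c\simeq0.22165$ \cite{FXL} then gives $T_c\simeq136$\,K,
$p_c\simeq2.37$\,kbar and $\Gamma_c\simeq-1.2\times10^{-4}$\,mol\,J$^{-1}$.

In the water-like case $\lambda<1$ we can say much more. For $h>0$ we have
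$a\ge0$, $r\ge0$ and $b>|\ln\lambda|/(2K)$. Equation~(\ref{Gamma}) then gives
\begin{equation}
0<-\Gamma\le\frac{2\,\delta v}{v\,\delta\varepsilon\,b}
<\frac{\delta v}{k_BTv|\ln\lambda|}\qquad(v>v_c).
\label{global}
\end{equation}
This holds on the whole low-density side of the phase diagram, at any
temperature. On the critical isobar $b=b_c$ and $h=b_c(K-K_c)$. For $T<T_c$,
Eq.~(\ref{global}) therefore gives
\begin{equation}
\frac{\Gamma-\Gamma_c}{|\Gamma_c|}\ge\frac{v-v_c}{v}
\gtrsim M(h)\gtrsim(T_c-T)^{1/3}.
\label{cold}
\end{equation}
Together with Eq.~(\ref{limit}) and the concavity of $M$, this proves our
second main result,
\begin{equation}
\sup_{U_s}|\Gamma-\Gamma_c|\asymp\sup_{U_s}|v-v_c|\asymp M(s).
\label{modulus}
\end{equation}
The H\"older exponent of $\Gamma$ at the critical point is thus exactly the
isotherm exponent $1/\delta$, whenever the latter exists. It is $1/15$ for
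$d=2$ \cite{CGN} and $1/3$ for $d\ge5$ \cite{AF}; for $d=3$ see
Ref.~\cite{LMX}. By Eq.~(\ref{cold}) and continuity, the maximum of
$|\partial\Gamma/\partial T|$ along an isobar grows without bound as
$p\uparrow p_c$. The steepening seen in Ref.~\cite{Gomes} therefore survives
fluctuations, although $\Gamma$ itself stays finite.

Next we cross the coexistence line. By Eqs.~(\ref{four}) and (\ref{three}),
the terms of $\chi$, $Y$ and $\psi_{KK}$ are dominated by multiples of $G$ at
$h=0^+$, which is summable by (i). The limits $\Gamma_\pm$ and $v_\pm$ as
$h\to0^\pm$ therefore exist. The two liquids have the same $b$ and $r$, and
opposite $a$. Hence
$\Gamma_\pm=-2\delta v\,F(b\pm a)/(v_\pm\delta\varepsilon)$, with
$F(y)=y/(y^2+r)$ and $a$ evaluated at $h=0^+$. As $T\uparrow T_c$,
Eq.~(\ref{weak}) gives $F\to1/b_c$ and $F'\to-1/b_c^2$ on $[b-a,b+a]$, so
\[
\frac{\Gamma_+-\Gamma_-}{|\Gamma_c|}=[1+o(1)]
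\left(\frac{v_+-v_-}{v_c}+\frac{2a}{b_c}\right).
\]
Using Eq.~(\ref{abound}) and $v_+-v_-=m_*\delta v$, we obtain our third main
result,
\begin{equation}
\begin{gathered}
1-o(1)\le\frac{(\Gamma_+-\Gamma_-)/|\Gamma_c|}{(v_+-v_-)/v_c}\le Q+o(1),\\
Q=1+\frac{8dK_cv_c}{\delta v\,|\ln\lambda|}.
\end{gathered}
\label{jump}
\end{equation}
The jump of $\Gamma$ vanishes with the order-parameter exponent $\beta$.
Mean-field theory, where $2dK_c=1$, attains the upper bound.

The same bounds hold on both sides of the critical isobar:
\begin{equation}
1-o(1)\le\frac{(\Gamma-\Gamma_c)/|\Gamma_c|}{(v-v_c)/v_c}\le Q+o(1)
\quad(p=p_c,\ T\to T_c).
\label{isobar}
\end{equation}
In particular, $|\Gamma|$ does not even have a local maximum at the critical
point. For $d=3$, our proof of Eq.~(\ref{isobar}) uses one further input, the
bubble bound
\begin{equation}
\sum_{\|x\|_\infty\le R}G_c(x)^2\lesssim R^3G_c(Re_1)^2\qquad(R\ge1).
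\label{UB}
\end{equation}
This is Eq.~(UB) of the recent preprint \cite{LMX}, where its proof is
credited to Huang and to Chang, Liu, Ma and Xu. No other result of ours
depends on it.

By Eqs.~(\ref{abound}) and (\ref{expand}), it suffices to show that
$|m|\asymp\mu$ on this isobar and that $D=o(\mu)$, where
$s=\max(|h|,|K-K_c|)\asymp|h|$. For $K>K_c$ we have $m\ge M(h)$. For $K<K_c$,
Eq.~(\ref{abound}) shows that $m$ does not increase along a line on which $K$
rises and $d|h|/dK=-2d\mu$, starting from $(K,|h|)$. This line reaches $K_c$
at the field $|h|(1-2d\mu/b_c)$, so $|m|\ge M(|h|/2)\gtrsim\mu$.

To improve the bound on $D$, note that $\chi\le\mu/s$ at $h=s$.
Equations~(\ref{dS}) and (\ref{weak}) then give
$0\le\partial_KS\lesssim\mu^2/s$ there. Integrating from $K_c$ shows that $S$
and $G$ at $h=s$ are within $O(\mu^2)$ of $G_c$. For $0<h\le s$, (ii) gives
$G|_{h=s}\le G\le S\le S|_{h=s}$. Hence Eqs.~(\ref{sandwich}) and
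(\ref{Dbound}) hold with $\epsilon=C\mu^2$. This gives $D\lesssim\mu^2$ for
$d=2$ and $D\lesssim\mu^2\ln(1/\mu)$ for $d\ge4$. For $d=3$, let $R$ be the
least integer with $G_c(Re_1)\le2\epsilon$. By monotonicity \cite{MMS},
$\{\|x\|_1<R\}\subset\mathcal A\subset\{\|x\|_\infty<R\}$. Thus
$\chi\gtrsim R^3\epsilon$, while Eq.~(\ref{UB}) gives
$\sum_{\mathcal A}G_c^2\lesssim R^3\epsilon^2$. Again $D\lesssim\mu^2$, and
Eq.~(\ref{isobar}) follows.

We now change $\lambda$ to the one remaining value, $\lambda=1$. The two
liquids then have equal entropies, the coexistence line is an isobar, and
$b=h/K$. Our fourth main result is that, for every $d\ge2$ and every small
$s>0$,
\begin{equation}
\Gamma(U_s)=\mathbb R\qquad(\lambda=1).
\label{unbounded}
\end{equation}
The set $U_s$ is connected, and $v\Gamma$ is continuous on it and odd in $h$.
It is therefore enough to show that $\Gamma$ is unbounded.

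Suppose that it is bounded near the critical point. For $h>0$,
Eq.~(\ref{response}) gives
\[
-\frac{2\,\delta v}{v\,\delta\varepsilon\,\Gamma}
=b+\frac{W+bY}{Y+b\chi}\le2b+\frac WY.
\]
Since $b\to0$, there is a constant $A\ge1$ such that $Y\le AW$ near the
critical point. Put $\phi=\psi_K-c_0/K$, so that $\partial_K\phi=W\ge0$ and
$\partial_h\phi=\partial_Km=Y\ge0$. For small $s$ and $h$, integration in $K$
gives
\begin{equation}
m(K_c+s,h)-m(K_c,h)\le A\,[\phi(K_c+s,h)-\phi(K_c,h)].
\label{integrated}
\end{equation}
As $h\downarrow0$ the left side tends to $m_s=m_*(K_c+s)\gtrsim s^{1/2}$. For
$d=2$, Onsager's solution \cite{MW} makes the right side $O(s\ln(1/s))$,
which is a contradiction.

For $d\ge3$ we move the right side to the field $h_2=s/A$. Because
$Y\le AW$, $\phi$ does not increase along the line from $(K_c,h)$ to
$(K_c-A(h_2-h),h_2)$. Hence $\phi(K_c,h)\ge\phi(K_c-s,h_2)$ for $h<h_2$. Also
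$\phi(K_c+s,h)\le\phi(K_c+s,h_2)$. Equation~(\ref{integrated}) therefore
implies
\begin{equation}
m_s\le A\int_{K_c-s}^{K_c+s}W(K,h_2)\,dK.
\label{ms}
\end{equation}
In the sum defining $B$ we use Eq.~(\ref{IR}), with $m_*\le m_s$, and split
at $|z+x|=R$. The Cauchy-Schwarz inequality bounds the inner part, and
$B\le m_s^2\chi+C(R+\chi/R)$. Choosing $R=\chi^{1/2}$ in Eq.~(\ref{Wbound})
gives
\[
W\le2d\mu AW+C(m_s^2\chi+\chi^{1/2}).
\]
For small $s$ the first term on the right is at most $W/2$. Moreover
$\chi\le A\mu/s$ at the field $h_2$. Equation~(\ref{ms}) now yields
\[
m_s\le C_A\big[\mu\,m_s^2+(\mu s)^{1/2}\big],
\]
with $C_A$ independent of $s$. Since $s^{1/2}\lesssim m_s$ and $\mu\to0$, the
right side is $o(m_s)$. This contradiction proves Eq.~(\ref{unbounded}).

These results extend to other systems. At $\lambda=1$, $-v\Gamma$ is
proportional to the magnetic Gr\"uneisen ratio of the Ising ferromagnet. That
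ratio is therefore unbounded at the Curie point, also in three dimensions. We
have not proved the growth law $|T-T_c|^{1-\beta-\gamma}$ predicted by
scaling \cite{Barto,Liu}. Conversely, consider any Gibbs energy
$g=g_0(T,p)-k_BT\psi(K(T,p),h(T,p))$ with twice continuously differentiable
$g_0$, $K$ and $h$. Assume that $v>0$ and $h_T\ne0$ at the critical point.
Equation~(\ref{weak}) gives $g_{TT}=-k_BT\chi[h_T^2+o(1)]$ and
$g_{Tp}=-k_BT\chi[h_Th_p+o(1)]$, and Eq.~(\ref{sandwich}) shows that $v=g_p$
is continuous there. Hence $\Gamma\to-h_p/(T_cv_ch_T)$ along every path. No
smooth background or field mixing can produce a divergence when $h_T\ne0$.

In summary, the Gr\"uneisen parameter of the compressible cell model is
unbounded at the critical point precisely when the two liquids have equal
entropies. In the water-like case it tends to a finite value fixed by the
slope of the coexistence line, and it has the same modulus of continuity and
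the same order of jump as the volume. These are statements about the model,
and they do not decide whether real water has a second critical point. They
do indicate that the signature to look for is a diverging slope of $\Gamma$
at a finite value of $\Gamma$.

\end{document}
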